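\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\head{\mathsf h}
\def\tail{\mathsf t}
\def\e{\epsilon}
\newcommand\fl[1]{\lfloor #1\rfloor_B}
\DeclareMathOperator{\Succ}{succ}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{How to Gamble with Restricted Wagers and a Coin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decision maker bets on the bits of a binary sequence, and the amounts he may wager are confined to a set of reals. When does one set, $B$, serve him as well as another, $A$? Earlier work answered this question for deterministic gamblers and special classes of sets. We answer it for all pairs of sets when the gambler may randomize.

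Let $\fl{y}$ denote $y$ rounded down to the closure of $B$. Every betting strategy with wagers in $A$ is matched, with probability one, by a mixed strategy with wagers in $B$ if and only if either the closure of $B$ contains a positive multiple of $A$, or
\[
\int^\infty \inf_{a\in A\cap(0,x]}\frac{\fl{a/x}}{a}\,dx=\infty .
\]
The same condition decides whether every stochastic process that can be exploited almost surely with wagers in $A$ can be exploited almost surely with wagers in $B$.

The method also characterizes, for all pairs of sets, when a single deterministic gambler suffices, and it proves a conjecture of \cite{bp} in a stronger form. As an example, one randomizing gambler who wagers only powers of two is as strong as an unrestricted gambler, while countably many deterministic ones are not.
\end{abstract}
\maketitle
\noindent\textbf{Keywords:} repeated games, gambling, mixed strategies, algorithmic randomness, restricted wagers.\\
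\textbf{JEL classification:} C72, C73.

\section{Introduction}
To profit from a pattern, a forecaster must detect it, and his menu of actions must let him bet on it at the right size. Algorithmic randomness deals mostly with the first requirement. The second has been studied through deterministic gamblers whose wagers are confined to a prescribed set. In game theory the standard remedy for a coarse menu is to mix. This paper determines exactly how far that remedy goes.

\subsection{Gambling house game}
We use the casino of \cite{bp}. The house announces an infinite sequence of heads and tails. Before each announcement every gambler backs one outcome at even odds, staking no more than he owns. Gambler 0 draws her wagers from a set $A$, and a rival draws his from a set $B$. To succeed is to have wealth that tends to infinity. The house knows both strategies, and wants gambler 0 to succeed and the rival to fail. Our one change is to give the rival a coin whose tosses the house cannot see.

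Suppose that $A=\R_+$ and $B=\{0,1,\frac12,\frac14,\dots\}$. Without the coin the rival has to round his wagers, and the house can make every rounding error count against him. With the coin he can imitate a wager of $\frac38$ by staking $\frac12$ with probability $\frac34$, and nothing otherwise. The errors are now unbiased. They are still dangerous, because the house may keep gambler 0's wealth hovering while the rival's wealth wanders into ruin.

His defense is to track a concave function of her wealth, such as its logarithm. Each fluctuation of her wealth then earns him a small premium, and for powers of two the premium covers the risk of rounding. Wider gaps in $B$ call for more concavity. With too much concavity the function he tracks is bounded, and he gains only a finite amount. We want to know where the line falls, and whether a cleverer rival could cross it.

\subsection{Computability, randomness and randomization}
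A sequence is \emph{computably random} if no computable betting strategy succeeds on it. \cite{bst} showed that this notion becomes weaker when only integer wagers are allowed. \cite{chalcraft} compared finite wager sets, and found that $B$ is as powerful as $A$ exactly when it contains a multiple of $A$. \cite{bp} extended this criterion to bounded $A$ with $B\setminus\{0\}$ bounded away from zero, and to well-ordered $B$. They conjectured that it holds whenever $B\setminus\{0\}$ is bounded away from zero. The criterion fails for sets that accumulate at zero \citep{peretz,bp}. For those sets Bavly and Peretz gave a sufficient condition and left the classification open. Wager restrictions that vary with time were studied by \cite{bf}.

Probabilistic betting strategies were introduced to this area by \cite{bm}. When wagers are unrestricted, a probabilistic strategy that is almost surely total can be replaced by its average, so its coin is of no use. (It is of use if totality is dropped; see \citealp{bds}.) Averaging does not respect a restriction on wagers, and Bavly and Peretz asked how probabilistic strategies behave in their framework.

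\subsection{Our contribution}
Theorem~\ref{thm:main} answers that question for success with probability one. It classifies all pairs $A,B$, with no regularity assumption, by an explicit integral test. The classification obeys a zero--one law: either the rival can guarantee success with probability one, or the house can make his success as unlikely as it pleases. The same test orders wager sets by the stochastic processes they can exploit, a statement in which no gambler randomizes.

Two further theorems bear on the original deterministic model. Theorem~\ref{thm:oblivious} proves the conjecture of Bavly and Peretz under a weaker hypothesis, and with a house that need not know the rivals' strategies. Theorem~\ref{thm:pure} characterizes, for all pairs of sets, when one deterministic rival can match gambler 0. For countably many deterministic rivals and general sets we do not obtain a characterization.

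Section~\ref{sec:results} contains the definitions, the results and examples. Sections~\ref{sec:main}--\ref{sec:pure} prove the three theorems. Section~\ref{sec:further} gives an application to computable randomness and lists open problems.

\section{Definitions and Results}\label{sec:results}
Elements of $\{\head,\tail\}^*$ are called \emph{histories}. The empty history is $\emptyset$, and $X\restriction s$ is the prefix of length $s$ of $X\in\{\head,\tail\}^\infty$. A \emph{martingale} is a real function $M$ on histories with $2M(\sigma)=M(\sigma\head)+M(\sigma\tail)$. We write $M'(\sigma)=M(\sigma\head)-M(\sigma)$, and call $M$ an \emph{$A$-martingale} if its \emph{wager} $|M'(\sigma)|$ always lies in $A$. It \emph{succeeds} on $X$ if $M(X\restriction s)\to\infty$ and $|M'(X\restriction s)|\le M(X\restriction s)$ for all $s$. The set of such $X$ is $\Succ(M)$.

Throughout, $A,B\subseteq\R_+$, the set $B$ is nonempty, and $A$ has a positive element. The closure of $B$ is $\bar B$.

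\begin{definition}[\citealp{bp}]
$B$ \emph{singly anticipates} $A$ if for every $A$-martingale $M$ there is a $B$-martingale $N$ with $\Succ(N)\supseteq\Succ(M)$. It \emph{anticipates} $A$ if every such $\Succ(M)$ is covered by the success sets of countably many $B$-martingales; otherwise $A$ \emph{evades} $B$. The set $A$ \emph{scales into} $B$ if $rA\subseteq\bar B$ for some $r>0$.
\end{definition}

\begin{definition}
A \emph{mixed $B$-strategy} is a family of random variables $N(\sigma)$ whose every realization is a $B$-martingale. We say that $B$ \emph{anticipates $A$ in mixed strategies} if for every $A$-martingale $M$ there is a mixed $B$-strategy that succeeds with probability one on each $X\in\Succ(M)$.
\end{definition}

As Bavly and Peretz observed, a $\bar B$-martingale can be turned into a $B$-martingale that is always richer: add $2$ to the initial value, and move the wager at time $s$ by less than $2^{-s}$. Choosing the new wagers from a countable dense subset of $B$, we can do this measurably. So we may assume in the proofs that $B$ is closed. If $A$ scales into $B$, multiplication by $r$ then shows that $B$ singly anticipates $A$.

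\begin{definition}
For $y\ge0$ let $\fl y$ be the largest element of $\bar B\cup\{0\}$ that is at most $y$. For $x$ so large that $A\cap(0,x]\neq\emptyset$, let
\[
q(x)=\inf_{a\in A\cap(0,x]}\frac{\fl{a/x}}{a}.
\]
\end{definition}

If gambler 0 has wealth $x$ and wagers $a$, she stakes the fraction $a/x$. A rival who has one dollar and will not stake a larger fraction can wager $\fl{a/x}$. Thus $q(x)$ is the amount he can be sure of wagering per dollar of hers. The function $q$ is non-increasing, and $q(x)\le1/x$.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $B$ anticipates $A$ in mixed strategies.
\item[(ii)] For every Borel probability measure $\nu$ on $\{\head,\tail\}^\infty$, if some $A$-martingale succeeds $\nu$-almost surely, then so does some $B$-martingale.
\item[(iii)] $A$ scales into $B$, or $\int^\infty q(x)\,dx=\infty$.
\end{enumerate}
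If they fail, there is an $A$-martingale $M$ such that for every mixed $B$-strategy and every $\e>0$, the mixed strategy succeeds with probability less than $\e$ on some $X\in\Succ(M)$.
\end{theorem}

A uniform lottery over finitely many $B$-martingales is a mixed strategy. So (iii) is also necessary for any finite team of deterministic rivals to match every $A$-martingale.

Here are three examples. First, suppose that the positive elements of $A$ lie in an interval $[c,d]$ with $c>0$. Each small $b\in B\setminus\{0\}$ gives $q\ge b/d$ on $[c/2b,c/b]$. Hence \emph{every} set that accumulates at zero, however sparse, anticipates $A$ in mixed strategies.

Second, let $A=\mathbb Z_+$ and $B=\{(k!)^{-\alpha}:k\ge1\}$, with $\alpha>0$. For large $k$ and $(k!)^\alpha\le x<((k+1)!)^\alpha$, we have $(k+1)^{-\alpha}\le xq(x)\le2k^{-\alpha}$. The integral behaves like $\sum k^{-\alpha}\log k$, so $B$ anticipates the integers in mixed strategies if and only if $\alpha\le1$.

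Third, for $A=\R_+$ we have $q(x)=\rho(B)/x$, where
\[
\rho(B)=\inf_{0<y\le1}\fl y/y .
\]
So $B$ anticipates every set in mixed strategies if and only if $\rho(B)>0$, that is, if and only if its gaps near zero have bounded ratios.

When $q$ vanishes, the house can do much better than in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:oblivious}
Suppose that $A$ does not scale into $B$ and that $q(x)=0$ for some $x$. Then there are an $A$-martingale $M$ and a probability measure $\nu$ such that $\nu(\Succ(M))=1$ and $\nu(\Succ(N))=0$ for every $B$-martingale $N$. In particular, $A$ evades $B$.
\end{theorem}

If $0\notin\overline{B\setminus\{0\}}$, then $q$ vanishes for large $x$. Thus Theorem~\ref{thm:oblivious} contains the conjecture of Bavly and Peretz, as well as both of their evasion theorems. It also applies to $A=\R_+$ whenever $\rho(B)=0$.

We now take the coin away.

\begin{theorem}\label{thm:pure}
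$B$ singly anticipates $A$ if and only if there is a non-decreasing unbounded function $F\colon\R_+\to\R_+$ such that, for all $m\ge0$ and $a\in A\cap[0,m]$,
\begin{equation}\label{eq:P}
F(m+a)-F(m)\le b\le F(m)-F(m-a)\quad\text{for some }b\in\bar B.
\end{equation}
\end{theorem}

The sufficient condition of Bavly and Peretz is the case in which $F$ is concave and $b=F'(m)a$. Allowing the whole interval in \eqref{eq:P} makes it necessary too.

For example, take $F(m)=\frac12\log(1+m)$, $a>0$ and $h=a/(1+m)$. The interval starts at $y=\frac12\log(1+h)$, which is less than $\frac12$, and has length at least $h^2/2\ge2y^2$. It therefore contains $1/\lfloor1/y\rfloor$. So $\{1/n\}_{n\ge1}$ singly anticipates $\R_+$. Powers of two behave differently, although they have $\rho=\frac12$.

\begin{prop}\label{prop:dyadic}
$\R_+$ evades $B=\{0,1,\frac12,\frac14,\dots\}$.
\end{prop}
\begin{proof}
Let $c_k=2^{-k(k+2)-1}$. We claim that if $z$ is a sum of at most $k$ terms of the form $\pm2^{-e}$, $e\in\mathbb Z$, and $y=2^{-j}/3$, then $|z-y|\ge c_ky$. We may take $j=0$. For some $r\in\{0,k+2,\dots,k(k+2)\}$, no exponent $e$ lies in $(r,r+k+2]$. Then $2^rz$ is within $k2^{-k-3}\le\frac16$ of an integer, whereas $2^r/3$ is at distance $\frac13$ from the integers. The claim follows.

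Choose $y_k$ of the form $2^{-j}/3$ with $ky_k\le c_k/8$. Let $M$ start at $1$ and, at wealth $m\in(k-1,k]$, wager $y_km^2$ on heads. Let $N_1,N_2,\dots$ be $B$-martingales. We may assume that they are non-negative, by stopping each one before it overspends. Put $S=\sum\lambda_iN_i$, where the $\lambda_i$ are powers of two so small that $S(\emptyset)<\infty$ and $\sum_{i>k}\lambda_i\le c_ky_k/4$ for all $k\ge1$.

When $m\in(k-1,k]$, the claim gives $|S'-y_k|\ge\frac34c_ky_k$. The house announces heads if $S'<y_k$, and tails otherwise. The change in $1/M$ is at most $\mp y_k+2y_k^2m$, with the minus sign for heads. So $S+1/M$ decreases by at least $c_ky_k/2$. As this quantity is positive, $M$ visits each interval $(k-1,k]$ finitely often, and $S$ stays bounded.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Replacing $A$ by $rA$ replaces $q(x)$ by $q(x/r)/r$, and does not change the success sets. So in Sections~\ref{sec:main}--\ref{sec:pure} we assume that $1\in A$ and that $B$ is closed.

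The implication (i)$\Rightarrow$(ii) is Fubini's theorem. We prove (iii)$\Rightarrow$(i) in Section~\ref{sub:round}. The rest of the section treats the case in which (iii) fails.

\subsection{Randomized rounding}\label{sub:round}
If $A$ scales into $B$, a deterministic strategy works. Assume then that $\int^\infty q=\infty$. This forces $q>0$ everywhere, so $B$ contains $0$ and arbitrarily small positive numbers. The next lemma combines the concave transformations of \cite{peretz} and \cite{bp} with randomized rounding, as in \cite{rt}.

\begin{lemma}\label{lem:round}
Let $\beta\in B\cap(0,1]$ and $m_0\ge0$. There is a non-decreasing unbounded $F\colon\R_+\to\R_+$ with $F(m_0)\le\beta$ and the following property. For all $m\ge0$ and $a\in A\cap[0,m]$ there is a random wager $W$, taking at most two values in $B\cap[0,\beta]$, such that
\begin{equation}\label{eq:exp}
\E\exp\Big(\frac{F(m+\xi a)-F(m)-\xi W}{\beta}\Big)\le1\qquad\text{for }\xi=\pm1.
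\end{equation}
\end{lemma}
\begin{proof}
For large $j$ let $y_j=\sup\{x\ge1:q(x)\ge2^{-j}\}$ and $x_j=\max\{1,y_j/2\}$. The $y_j$ tend to infinity, and $q<2^{-j}$ on $(y_j,y_{j+1}]$. Hence $(x_j)$ is non-decreasing and
\begin{equation}\label{eq:xj}
1\le x_j\le2^j,\qquad q(x_j)\ge2^{-j},\qquad\sum_j2^{-j}x_j=\infty.
\end{equation}

Fix a large $J$ with $2^{-J}m_0\le\beta$. Divide $\R_+$ into consecutive intervals $I_J,I_{J+1},\dots$, where $I_j$ has length $\lambda_j=\beta x_j/4$. Let $f$ be the continuous function that decays exponentially on $I_j$ from $2^{-j}$ to $2^{-j-1}$, and put $F(m)=\int_0^mf$. Then $F(m_0)\le\beta$, and $F$ is unbounded by \eqref{eq:xj}.

For $a=0$ take $W=0$. Now let $m\in I_j$ and $0<a\le m$. There is $b\in B$ with
\begin{equation}\label{eq:b}
2^{-j}a\le b\le\min\{\beta,a/x_j\}.
\end{equation}
Indeed, if $a/x_j\ge\beta$, take $b=\beta$ and use $a\le\sum_{i\le j}\lambda_i\le\beta2^{j-1}$. Otherwise $a<x_j$, and $b=\fl{a/x_j}\ge q(x_j)a$ will do.

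Write $\Delta_+=F(m+a)-F(m)$ and $\Delta_-=F(m)-F(m-a)$. We have $\Delta_+\le af(m)\le b$. Since the $\lambda_i$ are non-decreasing, $f(m-z)\ge2^{z/\lambda_j}f(m)$ for $0\le z\le a$. Jensen's inequality and \eqref{eq:b} give
\[
\Delta_-\ge af(m)\,2^{a/(2\lambda_j)}\ge\Delta_+\,4^{b/\beta}\ge\Delta_+\,e^{b/\beta}.
\]
Let $W=b$ with probability $(1-e^{-\Delta_+/\beta})/(1-e^{-b/\beta})$, and $W=0$ otherwise. Then $\E e^{-W/\beta}=e^{-\Delta_+/\beta}$, and
\[
\E e^{W/\beta}=1+e^{b/\beta}\big(1-e^{-\Delta_+/\beta}\big)\le1+\Delta_-/\beta\le e^{\Delta_-/\beta}.
\]
These are the two cases of \eqref{eq:exp}.
\end{proof}

Let $M$ be an $A$-martingale. The rival starts with one dollar and plays in sessions. Suppose that a session begins when he has $n>0$ and $M$ has $m_0$. He picks $\beta\in B$ with $0<\beta\le\min\{1,n/8\}$, and takes $F$ from Lemma~\ref{lem:round}. In each round he backs the same outcome as $M$, with a freshly drawn wager $W$. When his wealth falls below $n/2$, he starts a new session. His wealth $N$ stays positive, and he can always afford his wagers. If $M$ ever overspends, he stops betting.

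Fix $X\in\Succ(M)$. By \eqref{eq:exp}, during a session
\[
U=\exp\big((F(M)-N+n)/\beta\big)
\]
is a non-negative supermartingale with respect to the rival's coins. It starts at a value at most $e$, and it is at least $e^4$ if the session ends. By the maximal inequality, each session ends with conditional probability at most $e^{-3}$. So almost surely some session lasts forever, and $U$ is bounded in it. Since $F(M)\to\infty$ along $X$, also $N\to\infty$. This proves (iii)$\Rightarrow$(i).

\subsection{The tilted casino}
For the converse, the house draws its sequence at random. Biased coins were used against restricted gamblers by \cite{bst}, and \cite{peretz} also argued probabilistically. We bias the coin so that gambler 0's own strategy is the growth-optimal one in the sense of \cite{kelly}. This is the $h$-transform of \cite{doob}.

Call $M$ \emph{cautious} if $M>0$ and $0\le M'\le M/2$ everywhere. Its \emph{tilted measure} $\mu$ gives the set of extensions of $\sigma$ probability $2^{-|\sigma|}M(\sigma)/M(\emptyset)$. Write
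\[
m_s=M(X\restriction s),\qquad a_s=M'(X\restriction s),\qquad p_s=a_s/m_s.
\]
Given the past, the next outcome is heads with probability $(1+p_s)/2$. Conditioning on a history gives the tilted measure of the continuation of $M$, so the lemmas below may be applied from any history.

A $B$-martingale is \emph{out} from the first history at which its wager exceeds its wealth. We freeze its wealth from then on. This does not change its success set. Discarding those with negative initial value, we obtain non-negative martingales, which we call \emph{rivals}. A rival $N$ is \emph{$\e$-poor} at a history if he is out or $N\le\e M$ there.

\begin{lemma}\label{lem:basic}
Let $M$ be cautious.
\begin{enumerate}
\item[(a)] For every non-negative martingale $N$, the ratio $N/M$ is a martingale process under $\mu$. In particular, $m_s$ converges almost surely in $(0,\infty]$, and $\mu(\inf_sm_s\le\e m_0)\le\e$.
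\item[(b)] For every $L>0$, we have $\E\sum_s\mathbf 1_{\{m_s\le L\}}\,a_s^2/m_s\le4L$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in (a) is immediate from the definition of $\mu$. For the others take $N=1$.

For (b), let $\Psi(m)=4Lm-m^2$ for $m\le2L$, and $\Psi(m)=4L^2$ for $m\ge2L$. This function is concave, and $V(m)=\Psi(m)/m$ lies in $[0,4L]$. The conditional expectation of $V(m_{s+1})$ is
\[
\frac{\Psi(m_s+a_s)+\Psi(m_s-a_s)}{2m_s}.
\]
It is always at most $V(m_s)$, and it equals $V(m_s)-a_s^2/m_s$ when $m_s\le L$. Sum over $s$.
\end{proof}

A rival whose wealth is of order $K$ can gain from the bias $p_s$ only through wagers smaller than $Kp_s$. Accordingly we define the \emph{leak at level $K$} as
\[
\ell_K=\sum_sp_s\fl{Kp_s}.
\]
It is non-decreasing in $K$.

\begin{lemma}\label{lem:leak}
For every rival $N$ and every $K>0$,
\[
\mu(\Succ(N))\le\frac{6\,(N(\emptyset)+\E\,\ell_K)}{K}.
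\]
\end{lemma}
\begin{proof}
We may assume that $N(\emptyset)<K/4$. Stop $N$ when it first reaches $K/4$. The stopped process stays in $[0,K/2]$. Let $\phi(n)=n-n^2/K$. If the rival has $n<K/4$ and his increment is $b$, the expected change of $\phi$ is
\[
p_sb(1-2n/K)-b^2/K.
\]
This is non-positive unless $0<b<Kp_s$, and in that case it is at most $p_s\fl{Kp_s}$. So the expectation of $\phi$ never exceeds $N(\emptyset)+\E\,\ell_K$. Finally, $\phi\ge0$ on $[0,K/2]$ and $\phi\ge K/6$ on $[K/4,K/2]$.
\end{proof}

\subsection{Ratio tests}
Lemma~\ref{lem:leak} is useful against rivals who are much poorer than gambler 0. We now show how she can get ahead of all rivals at once. This replaces the ratio minimization of \cite{bp}, in which the house plays against one known rival at a time.

A \emph{test} is specified by a list $c_1,\dots,c_k\in A$, not all zero, and by numbers $\e<1<\Lambda$. Starting with wealth $m$, gambler 0 wagers $c_1,\dots,c_k$ on heads, cyclically, until her wealth leaves $(\e m,\Lambda m)$. The test is \emph{passed} if her wealth leaves at the top.

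\begin{lemma}\label{lem:test}
Suppose that $A$ does not scale into $B$, and let $0<\e<\frac12$. There are a list and a number $\Lambda_0(\e)\ge2$ with the following property. Whenever $m,\Lambda\ge\Lambda_0(\e)$, the test is cautious, ends almost surely, and is passed with probability at least $1-\e$. Moreover, if a rival starts with at most $m/\e$, then the probability that the test is passed and he is not $\e$-poor at its end is at most $3\e$.
\end{lemma}
\begin{proof}
Let $J=[\e^2,\e^{-2}]$. For each $z\in J$ there is $a\in A$ with $za\notin B$. By compactness there are $d>0$ and a list, which we may take to include $1$, such that
\[
\max_i\dist(zc_i,B)\ge2d\qquad\text{for all }z\in J.
\]
Put $c=\max_ic_i$ and require $\e m\ge2kc$. Then the test is cautious. It ends almost surely, since a long run of heads ends it. By Lemma~\ref{lem:basic}(a), it is passed with probability at least $1-\e$.

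Let $b_s$ be the rival's increment and $Z_s=N(X\restriction s)/m_s$. Let $\tau$ be the first time at which the test ends, the rival is out, or $Z_s\notin J$. For $s<\tau$ we have $|b_s|\in B$ and
\[
|Z_{s+1}-Z_s|=\frac{|b_s-Z_sa_s|}{m_{s+1}}\ge\frac{\dist(Z_sa_s,B)}{m_{s+1}}.
\]
Also $Z_{s+1}\le4Z_s$. So $Z$ stopped at $\tau$ is a martingale process bounded by $4\e^{-2}$, and
\begin{equation}\label{eq:qv}
\E\sum_{s<\tau}(Z_{s+1}-Z_s)^2\le16\e^{-4}.
\end{equation}

Consider a full cycle, played at times $s,\dots,s+k-1<\tau$. Throughout it, gambler 0's wealth lies in $[m_s/2,2m_s]$. We claim that some step of the cycle changes $Z$ by at least $d/(2m_s)$. Let $r$ be a time in the cycle with $\dist(Z_sa_r,B)\ge2d$. If $|Z_r-Z_s|\le d/c$, then $\dist(Z_ra_r,B)\ge d$, and step $r$ has the required size. Otherwise some earlier step of the cycle exceeds $d/(kc)\ge d/m_s$. This proves the claim.

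The sum of the $p_r^2$ over the cycle is at most $4kc^2/m_s^2$. By the claim, this is at most $16kc^2/d^2$ times the cycle's contribution to the sum in \eqref{eq:qv}. An incomplete last cycle contributes at most $1$ to the sum of the $p_r^2$. Therefore
\[
\E\sum_{s<\tau}p_s^2\le C,
\]
where $C$ does not depend on $m$, on $\Lambda$, or on the rival.

By Jensen's inequality, the conditional expectation of $\log(m_{s+1}/m_s)$ is at most $\log(1+p_s^2)\le p_s^2$. Hence $\E\log(m_\tau/m)\le C$. Since $m_\tau\ge\e m/2$, Markov's inequality gives
\[
\mu(m_\tau\ge\Lambda m)\le\frac{C+\log(2/\e)}{\log(2\Lambda/\e)},
\]
which is at most $\e$ for large $\Lambda$.

Suppose that the test is passed and $m_\tau<\Lambda m$. Then at time $\tau$ the rival is out, or $Z_\tau>\e^{-2}$, or $Z_\tau<\e^2$. By the maximal inequality, the second possibility has probability at most $\e$. After the third, $Z$ exceeds $\e$ again with conditional probability at most $\e$. Adding the three error terms proves the lemma.
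\end{proof}

Suppose that gambler 0 plays cautiously, and that her strategy calls for such a test at some stopping time. Let $N$ be a rival and $R=N(\emptyset)/M(\emptyset)$. The ratio $N/M$ ever exceeds $1/\e$ with probability at most $R\e$. Therefore
\begin{equation}\label{eq:caught}
\mu(\text{the test is passed and $N$ is not $\e$-poor at its end})\le(R+3)\e.
\end{equation}

In the constructions below, gambler 0 may \emph{quit}, which means that she wagers $0$ from then on. If $0\notin A$, we replace these wagers by $1$ once the argument is complete. This gives an $A$-martingale and can only enlarge her success set.

\subsection{The casino sequence}\label{sub:seq}
Gambler 0 does not know how rich the rival is. She therefore runs ever stricter tests until the house signals her to stop. After that she chooses wagers that make the leak small.

\emph{The opening.} Assume that $A$ does not scale into $B$, and put $\e_j=8^{-j}$. Gambler 0 starts with $\Lambda_0(\e_1)$. Her $j$-th test is that of Lemma~\ref{lem:test}, with parameters $\e_j$ and
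\[
\Lambda_j=\max\{\Lambda_0(\e_j),\Lambda_0(\e_{j+1}),4^{j+1}\}.
\]
If it is not passed, she quits. If it is passed, she wagers $1$ on heads, once. On heads she begins test $j+1$. On tails the opening ends. Let $D_j$ be the event that it ends in this way after test $j$. Her wealth is then at least $2\cdot4^j$.

\begin{lemma}\label{lem:opening}
For every rival, the conditional probability given $D_j$ that he is $4\e_j$-poor at the end of the opening tends to $1$ as $j\to\infty$.
\end{lemma}
\begin{proof}
Heads always has probability at least $\frac12$, and tails at least $\frac14$. So
\[
\mu(D_j)\ge2^{-j-1}\prod_i(1-\e_i)\ge2^{-j-2}.
\]
The last round of the opening multiplies $N/M$ by at most $4$. By \eqref{eq:caught}, the conditional probability that the rival is not $4\e_j$-poor is at most $2^{j+2}(R+3)8^{-j}$.
\end{proof}

\emph{The ending.} Assume in addition that $\int^\infty q<\infty$. For $i\ge1$ put $q_i=q(2^i)+4^{-i}$, and choose $u_i\in A\cap(0,2^i]$ with
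\[
\fl{2^{-i}u_i}\le q_iu_i.
\]
Since $q$ is non-increasing and integrable, $\eta_j=8\sum_{i\ge j}2^iq_i$ tends to $0$.

Suppose that the opening ends after test $j$ with wealth $m$, and put $K=4^{-j}m\ge2$. From then on, whenever gambler 0's wealth lies in $[2^iK,2^{i+1}K)$ with $i\ge j$, she wagers $u_i$ on heads. If it falls below $2^jK$, she quits. This completes the definition of a cautious martingale $M$.

Condition on the history at which the opening ends. By Lemma~\ref{lem:basic}(a), she quits with probability at most $2^{-j}$. If she does not quit, her wagers are bounded below on each bounded range of wealth. Her wealth then has no finite limit, so it tends to infinity almost surely. Thus
\begin{equation}\label{eq:Mwins}
\mu(\Succ(M)\mid D_j)\ge1-2^{-j}.
\end{equation}

When $m_s\in[2^iK,2^{i+1}K)$, we have $Kp_s\le2^{-i}u_i$, and so
\[
p_s\fl{Kp_s}\le q_i\,a_s^2/m_s.
\]
By Lemma~\ref{lem:basic}(b), the expected leak at level $K$ during the ending is at most $\sum_{i\ge j}4q_i2^{i+1}K=\eta_jK$. A rival who is $4\e_j$-poor is either out or has at most $4\cdot2^{-j}K$. By Lemma~\ref{lem:leak}, he succeeds with conditional probability at most $6(4\cdot2^{-j}+\eta_j)$. Together with Lemma~\ref{lem:opening}, this gives
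\begin{equation}\label{eq:Nloses}
\lim_{j\to\infty}\mu(\Succ(N)\mid D_j)=0\qquad\text{for every $B$-martingale }N.
\end{equation}

Let $\nu=\mu(\,\cdot\mid\Succ(M))$. Then $M$ succeeds $\nu$-almost surely. By \eqref{eq:Mwins} and \eqref{eq:Nloses}, every $B$-martingale fails with positive $\nu$-probability. So (ii) fails.

Finally, consider a mixed $B$-strategy. By \eqref{eq:Nloses}, dominated convergence and Fubini's theorem, its probability of success on $X$ has $\mu(\,\cdot\mid D_j)$-average tending to $0$. By \eqref{eq:Mwins}, this probability is less than $\e$ for some $X\in\Succ(M)$. The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Proof of Theorem~\ref{thm:oblivious}}\label{sec:oblivious}
The ending above was tuned to one level $K$, and so to rivals of bounded wealth. When $q$ vanishes, gambler 0 can go on testing forever while keeping the leak small. She separates the tests by \emph{climbs}. Each climb takes her to a wealth at which the next test leaks almost nothing.

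Fix $x_0\ge1$ with $q(x_0)=0$. For every $\theta>0$ there is $u\in A\cap(0,x_0]$ with $\fl{u/x_0}\le\theta u$. Call such a $u$ a \emph{$\theta$-wager}.

Test $j$ is that of Lemma~\ref{lem:test}, with parameters
\[
\e_j=16^{-j}x_0^{-2},\qquad\Lambda_j=\max\{\Lambda_0(\e_j),\e_j^{-1/2}\}.
\]
Gambler 0 starts with $\Lambda_0(\e_1)$ and begins test $1$. She quits whenever a test is not passed.

Suppose that test $j$ has just been passed, with wealth $m$. Put $K_j=\e_j^{1/2}m$. This is at least her wealth at the start of that test, so $K_j\ge2$. Let $c$ and $c'$ be the largest and the smallest positive wagers in the list of test $j+1$. Choose, in this order:
\begin{itemize}
\item $C=\max\{2m,\ \Lambda_0(\e_{j+1}),\ K_jc/\e_{j+1}\}$;
\item a $\theta$-wager $u$, where $8\Lambda_{j+1}Cx_0\theta/c'\le2^{-j}$;
\item the target $L=Cx_0/u$, which is at least $C$;
\item a $\theta'$-wager $u'$, where $4L\theta'\le2^{-j}$.
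\end{itemize}
In climb $j$ she wagers $u'$ on heads repeatedly. If her wealth falls below $K_jx_0=4^{-j}m$, she quits. If it reaches $L$, she begins test $j+1$, with wealth in $[L,2L)$. The resulting martingale $M$ is cautious, and the $K_j$ are increasing.

Each climb ends almost surely. By Lemmas~\ref{lem:basic} and~\ref{lem:test}, the probability of ever quitting is at most $\sum_j(4^{-j}+\e_j)<1$. If she never quits, her wealth is almost surely unbounded, and hence tends to infinity. So $\mu(\Succ(M))>0$.

We next bound the leak at level $K_j$, conditionally on the history at the end of test $j$. During climb $j$ we have $m_s\le L$ and $K_jp_s\le u'/x_0$. Therefore
\[
p_s\fl{K_jp_s}\le\theta'a_s^2/m_s.
\]
By Lemma~\ref{lem:basic}(b), the expected leak in the climb is at most $4L\theta'\le2^{-j}$.

During test $j+1$ we have $\e_{j+1}L<m_s<2\Lambda_{j+1}L$. So $K_jp_s\le C/L=u/x_0$. As $a_s$ is either $0$ or at least $c'$,
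\[
p_s\fl{K_jp_s}\le\frac{\theta u}{c'}\cdot\frac{a_s^2}{m_s}.
\]
The expected leak in the test is thus at most $8\Lambda_{j+1}L\theta u/c'\le2^{-j}$.

The leak is monotone in the level, and $K_j\le K_i$ for $i\ge j$. Hence the expected leak at level $K_j$ over the whole future is at most $\sum_{i\ge j}2^{1-i}=2^{2-j}$.

Let $N$ be a rival and $R=N(\emptyset)/M(\emptyset)$. If he is $\e_j$-poor at the end of test $j$, he is out or has at most $\e_j^{1/2}K_j$. By \eqref{eq:caught} and Lemma~\ref{lem:leak},
\[
\mu(\Succ(M)\cap\Succ(N))\le(R+3)\e_j+6\big(\e_j^{1/2}+2^{1-j}\big).
\]
Letting $j\to\infty$, we see that $\nu=\mu(\,\cdot\mid\Succ(M))$ has the required properties.\qed

\section{Proof of Theorem~\ref{thm:pure}}\label{sec:pure}
Suppose that $F$ is given. The rival starts with $F(M(\emptyset))$ and answers each affordable wager of gambler 0 with the $b$ of \eqref{eq:P}, on the same outcome. As long as she has not overspent, he has at least $F(M)$ after either outcome. So he succeeds whenever she does.

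Conversely, suppose that $B$ singly anticipates $A$. If $A$ scales into $B$, a linear $F$ works. Assume that it does not. By Theorem~\ref{thm:main} we have $\int^\infty q=\infty$, so $0\in B$.

We use backward induction, in the manner of \cite{ds}, to find the price at which the rival can guarantee $H$ dollars when gambler 0 has $L$. If distant targets are cheap, the price functions can be glued into $F$. If they are not, the house wins.

For $H,L>0$ let $V_0=H\,\mathbf 1_{[L,\infty)}$, and let $V_{T+1}(m)$ be the larger of $V_T(m)$ and
\[
\sup_{a\in A\cap[0,m]}\ \min_{b\in B}\ \max\{V_T(m+a)-b,\ V_T(m-a)+b\}.
\]
(An empty supremum is $-\infty$.) By induction, $V_T$ is non-decreasing and takes values in $[0,H]$. Let $V^{H,L}$ be the increasing limit of the $V_T$. It equals $H$ on $[L,\infty)$, and it is non-increasing in $L$.

The function $V^{H,L}$ satisfies \eqref{eq:P}. Indeed, given $m$ and $a$, for each $T$ there is $b_T\in B\cap[0,H]$ with
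\[
V_T(m\pm a)\mp b_T\le V^{H,L}(m).
\]
Any limit point of the $b_T$ will do.

\emph{Case I: for some $H$, we have $\inf_LV^{H,L}(m)=0$ for every $m$.} Choose $L_1,L_2,\dots$ with $L_{k+1}\ge2L_k$ and $V^{H,L_{k+1}}(2L_k)\le H/2$. Put
\[
F_k=kH/2+V^{H,L_k},\qquad F(m)=\min\{F_k(m):m\le2L_k\},
\]
where the minimum is over $k$. Then $F$ is non-decreasing and unbounded. On $[L_k,2L_k]$ we have $F_{k+1}\le F_k$. So for each $m$, the minimum is attained at some $k$ with $m\le L_k$. For $a\le m$ we then have $F(m\pm a)\le F_k(m\pm a)$. Hence a wager $b$ that satisfies \eqref{eq:P} for $F_k$ satisfies it for $F$, and we are done.

\emph{Case II: for every $H$ there are $w,v>0$ with $V^{H,L}(w)>v$ for all $L$.} We derive a contradiction by constructing an $A$-martingale that no single $B$-martingale matches.

Given $H$ and $L>w$, choose $T$ with $\gamma=V_T(w)-v>0$. In an \emph{attempt}, gambler 0 puts $w$ into a side account, whose balance we call $m$. She then performs the following step for $r=T-1,\dots,0$. If $V_{r+1}(m)=V_r(m)$, she does nothing, and no round is played. Otherwise she wagers on heads, from the side account, an $a$ that attains the supremum defining $V_{r+1}(m)$ up to $\gamma/(2T)$. At least one round is played, since $V_T(w)>V_0(w)$. Her wagers do not depend on the rival.

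If the rival's increment is $b$, the house announces the outcome corresponding to the larger of $V_r(m+a)-b$ and $V_r(m-a)+b$. By the monotonicity of $V_r$, this maximum is no smaller for negative $b$ than for $b=0$. So at each step, the current value of $V$ minus the rival's gain in the attempt falls by at most $\gamma/(2T)$. At the end his gain is less than $V_0(m)-v$. There are two possibilities. If $m\ge L$, the attempt is \emph{won}, and he has gained less than $H$. If $m<L$, he has lost more than $v$, while she has lost at most $w$.

Let $w_i,v_i$ correspond to $H=2^{-i}$. Gambler 0 first plays the opening of Section~\ref{sub:seq}. If it ends after test $j$, at a history $\sigma$, she puts
\[
n=4\e_jM(\sigma)+1,\qquad d_i=w_i(n/v_i+1),\qquad L_i=d_{i+1}+w_i+i.
\]
She then plays stages $i=1,2,\dots$. In stage $i$ she repeats attempts with parameters $2^{-i}$ and $L_i$ until one is won. This defines $M$.

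Let $N$ be a rival. By Lemma~\ref{lem:opening}, for all large $j$ the opening can end after test $j$ at a history $\sigma$ where he is $4\e_j$-poor. Since $M(\sigma)\ge4^j$, for large $j$ we also have $d_1\le M(\sigma)$. The house announces such a $\sigma$ and then plays as above. If the rival is already out at $\sigma$, it plays against the zero martingale in his place.

The rival gains less than $2^{-i}$ in stage $i$, so he begins every stage with at most $n$. Consequently stage $i$ contains at most $n/v_i$ attempts that are not won, and gambler 0 needs at most $d_i$ to finance it. She ends the stage with at least $L_i$. So she never overspends, and she keeps at least $i$ throughout stage $i+1$. Thus $M$ succeeds and $N$ does not. This contradicts single anticipation.\qed

\section{Extensions and Further Research}\label{sec:further}
\subsection{Extensions}
The strategies in our positive results use only gambler 0's current wealth and bet, together with the rival's own past. They remain valid if she announces her bets one round at a time.

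The constructions also identify the wager sets that suffice for a probabilistic algorithm to detect every failure of computable randomness. Call an algorithm that tosses fair coins a \emph{$B$-algorithm} if it computes a $B$-martingale with probability one.

\begin{cor}
Let $B=\{0,b_1,b_2,\dots\}$, where $(b_k)$ is a computable sequence of rationals that decreases to $0$. If $\sup_kb_k/b_{k+1}<\infty$, then on every sequence that is not computably random some $B$-algorithm succeeds with probability one. Otherwise there is a sequence that is not computably random on which every $B$-algorithm succeeds with probability zero.
\end{cor}
\begin{proof}
If $X$ is not computably random, some non-negative computable rational-valued martingale tends to infinity on it; see \cite{dh}. Suppose that the ratios are bounded, and take a rational $0<\rho\le\rho(B)$. With $A=\R_+$, the numbers $x_j=\rho2^j$ satisfy \eqref{eq:xj} for large $j$. The strategy of Section~\ref{sub:round} is then computable, since a coin with computable bias can be simulated by fair coins.

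Suppose that the ratios are unbounded. We define a computable cautious martingale $M$ in blocks. If block $j$ starts at time $T_j$, put $K_j=2^{T_j+j}$, and search for $k$ with $b_k\le1$ and $b_k/b_{k+1}\ge2^{j+1}K_j$. Let $h_j=b_k/(2K_j)$, so that $\fl{K_jh_j}\le2^{-j}h_j$. In block $j$, $M$ stakes the fraction $h_j$ of its wealth on heads, for $\lceil h_j^{-2}\rceil$ rounds.

Since $\sum p_s^2=\infty$, Lemma~\ref{lem:basic} shows that $M$ succeeds $\mu$-almost surely. From time $T_j$ on, the leak at level $K_j$ is at most $2^{2-j}$. At that time a rival has at most $2^{-j}K_jN(\emptyset)$. Letting $j\to\infty$ in Lemma~\ref{lem:leak}, we see that every rival fails $\mu$-almost surely. There are countably many algorithms, so by Fubini's theorem $\mu$-almost every sequence is as required.
\end{proof}

The martingale in Proposition~\ref{prop:dyadic} can be taken computable. So for powers of two, the first half of the corollary fails for deterministic algorithms.

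\subsection{Further Research}
Several questions remain.
\begin{itemize}
\item Suppose that $A$ does not scale into $B$, and that $q$ is integrable but never zero. Theorem~\ref{thm:main} defeats any finite team of rivals. For which such pairs can the house defeat countably many, deterministic or mixed?
\item Theorem~\ref{thm:pure} reduces single anticipation to a functional inequality in one variable. Can its solvability be decided by an explicit test like that of Theorem~\ref{thm:main}?
\item \cite{bm} also consider success in expectation. How are wager sets ordered under that criterion?
\item With three or more outcomes, wagers are vectors, and the house can favor outcomes that leave gambler 0's wealth unchanged. What replaces the integral test?
\end{itemize}

\end{document}
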